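\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}
\renewcommand{\d}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Case}[1]{\smallskip\noindent\textbf{Case #1.}}

\begin{document}
\title[A short proof of instability]
{A short proof of instability for wave and heat equations with convex nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karageorgis and Strauss showed that a steady state of a wave or heat equation with convex nonlinearity is unstable
whenever the adjoint linearized operator has a negative eigenvalue with a non-negative eigenfunction. They also obtained
blow up when the nonlinearity dominates a power. We give a shorter proof of both results. The unstable mode of the
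perturbation grows exponentially, while in the superlinear case a single cutoff in time bounds its averages by a
constant. No blow up lemma for differential inequalities is needed, and a logarithmic bound on the lifespan comes out of
the same computation.
\end{abstract}
\maketitle

\section{Introduction}
Let
\begin{equation*}
L = -\sum_{i,j=1}^n A_{ij}(x)\,\d_i\d_j + b(x)\cdot\nabla + q(x)
\end{equation*}
be an operator with smooth, bounded coefficients which is elliptic in the sense that the symmetric matrix $A(x)$ is
positive definite at each point. This paper concerns the parabolic equation
\begin{equation}\label{peq}
\d_t u + Lu = f(x,u), \qquad x\in\R^n,
\end{equation}
and, for any real number $a$, the hyperbolic equation
\begin{equation}\label{heq}
\d_t^2 u + a\d_t u + Lu = f(x,u), \qquad x\in\R^n.
\end{equation}
Karageorgis and Strauss \cite[Theorems 2.1 and 2.2]{KS} proved that a steady state $\phi$ is unstable for both equations
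under the following hypotheses:
\begin{itemize}
\item[(A1)] $\phi\in\mathcal{C}^2(\R^n)$ and $L\phi=f(x,\phi)$;
\item[(A2)] $[L^*-f_u(x,\phi)]\chi=-\sigma^2\chi$ for some $\sigma>0$ and some $\chi\in L^1\cap L^2$ with $\chi\geq 0$
and $\chi\not\equiv 0$;
\item[(A3)] the functions $f(x,\phi)$ and $f_u(x,\phi)$ lie in $L^\infty(\R^n)$;
\item[(A4)] $f$ is of class $\mathcal{C}^1$, and $s\mapsto f(x,s)$ is convex for each $x$.
\end{itemize}
Informally, a perturbation of $\phi$ with a positive component along the unstable mode grows exponentially for as long
as it exists. They showed moreover that it exists only for a finite time if
\begin{itemize}
\item[(A5)] $f(x,s)\geq C_0|s|^p$ on $\R^n\times\R$, with constants $C_0>0$ and $p>1$;
\item[(A6)] $\phi\chi\in L^1(\R^n)$.
\end{itemize}
Our purpose is to prove these theorems more simply, for the same data and the same classes of solutions. We shall not
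list (A6) among the hypotheses, because (A3) and (A5) already force $\phi$ to be bounded.

The original proof follows Kaplan \cite{Kap} in studying $G(t)=\int\chi\,(u-\phi)\,dx$. For the hyperbolic equation it
has three stages. First, a linear inequality of second order is integrated to show that $G$ and $G'$ both grow
exponentially. Next, the growth rates of $\int\chi|u|\,dx$ and $\int\chi|u|^p\,dx$ are compared, which leads to
\begin{equation}\label{odi}
G''+aG'\geq CG^p \quad\text{for large $t$.}
\end{equation}
Finally, a blow up lemma is applied to \eqref{odi}. That lemma is quoted from Todorova and Yordanov \cite{TY} for $a=1$
and $G\in\mathcal{C}^2$, and its extension to other values of $a$ and to weak solutions is left to the reader.
Inequalities like \eqref{odi} are also studied in \cite{EG, So}. Pankavich and Radu \cite{PR}, who allow time-dependent
coefficients, go through the same three stages, and we know of no proof that departs from them.

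From this scheme we retain only the opening step, that convexity makes a suitable combination $Z=G'+\mu G$ grow
exponentially; see the proof of \cite[Lemma 2.3]{KS}. The energy norm dominates $Z$, so this is already the instability.
For the blow up, we test the same inequality against a bump function in time. Under (A5), the resulting integrand is
bounded above pointwise, so the averages of $Z$ over unit intervals stay below a fixed constant. The two estimates are
incompatible for large times. Thus we never derive or solve \eqref{odi}, we need no information on the sign or the
growth of $G$ and $G'$ separately, and all values of $a$ are handled together.

Absorbing lower order terms by means of a high power of a cutoff is the test function method of Baras and Pierre
\cite{BP} and Mitidieri and Pohozaev \cite{MP}. Zhang \cite{Zh} applied it to the damped wave equation, and Ikeda and
Sobajima \cite{IS} used it to bound lifespans for parabolic and hyperbolic equations simultaneously. In those two papers
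the cutoff is dilated in space and time, whereas ours has a fixed length and is translated. Bounds of Kaplan type for
all global solutions are also familiar in the parabolic theory; see \cite[Lemma 2]{QS}, for example. Our contribution is
to notice that such a bound, obtained by a cutoff, replaces the last two stages above and most of the first.

Section \ref{main} contains the two theorems and their proofs. It closes with Lemma \ref{test}, which confirms that the
equation may be integrated against $\chi$ even though $\chi$ is not compactly supported. The earlier proofs rely on this
step as well and take it for granted; we include the verification for completeness.

\section{The two instability theorems}\label{main}
Solutions are understood in the sense of distributions. Given a solution $u$, we set
\begin{equation*}
w=u-\phi, \qquad V=f_u(x,\phi), \qquad N=f(x,u)-f(x,\phi)-Vw.
\end{equation*}
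Then $N\geq 0$ by convexity. If $D$ stands for $\d_t^2+a\d_t$ in the hyperbolic case and for $\d_t$ in the parabolic
case, the equation for $w$ is
\begin{equation}\label{weq}
(D+L-V)\,w=N.
\end{equation}
Integrating against $\chi$ and using (A2), as justified in Lemma \ref{test} below, we get
\begin{equation}\label{kap}
DG-\sigma^2G\geq F, \qquad\text{where}\quad G(t)=\int_{\R^n}\chi w\,dx, \quad F(t)=\int_{\R^n}\chi N\,dx.
\end{equation}

We begin with the hyperbolic equation. Here the perturbation is measured by
\begin{equation*}
\|u(t)-\phi\|_e=\|w(t)\|_{H^1(\R^n)}+\|\d_tw(t)\|_{L^2(\R^n)},
\end{equation*}
and we shall use the positive numbers
\begin{equation*}
\la=\frac{-a+\sqrt{a^2+4\sigma^2}}{2}, \qquad \mu=\frac{a+\sqrt{a^2+4\sigma^2}}{2}.
\end{equation*}

\begin{theorem}[Hyperbolic equation]\label{wave}
Suppose that (A1)-(A4) hold, $a\in\R$ and $0<T\leq\infty$. Let $u$ solve \eqref{heq} on $[0,T)$, with $f(x,u)$ locally
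integrable and $(w,\d_tw)\in\mathcal{C}([0,T);H^1\times L^2)$. Suppose that the initial value $(\psi_0,\psi_1)$ of
$(w,\d_tw)$ satisfies
\begin{equation*}
\delta:=\int_{\R^n}\chi\,(\mu\psi_0+\psi_1)\,dx>0.
\end{equation*}
\begin{itemize}
\item[(a)] For $0\leq t<T$, one has $\delta e^{\la t}\leq(1+\mu)\,\|\chi\|_{L^2}\,\|u(t)-\phi\|_e$.
\item[(b)] If (A5) holds too, then $T$ is finite. In fact,
\begin{equation}\label{life}
T\leq 1+\la^{-1}\log^+(K/\delta)
\end{equation}
with a constant $K$ that does not depend on $u$.
\end{itemize}
\end{theorem}

\begin{proof}
The function
\begin{equation*}
Z(t)=G'(t)+\mu G(t)=\int_{\R^n}\chi\,(\d_tw+\mu w)\,dx
\end{equation*}
is continuous on $[0,T)$, and $Z(0)=\delta$. Since $\mu-\la=a$ and $\la\mu=\sigma^2$, inequality \eqref{kap} says that
\begin{equation}\label{Z}
Z'-\la Z\geq F\geq 0.
\end{equation}
Hence $e^{-\la t}Z$ is non-decreasing, and
\begin{equation}\label{grow}
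Z(t)\geq\delta e^{\la t}.
\end{equation}
Part (a) follows by the Cauchy--Schwarz inequality.

In part (b) we may assume that $T>1$. We write $C$ for constants that depend neither on $u$ nor on the parameter $\tau$
below. As $C_0|\phi|^p\leq f(x,\phi)\leq C$, the steady state is bounded. So (A3) and (A5) give
\begin{equation}\label{wN}
|w|\leq C(1+|u|), \qquad N\geq C_0|u|^p-C(1+|u|).
\end{equation}
Fix a nonzero $\eta\in\mathcal{C}_c^\infty(0,1)$ with $0\leq\eta\leq1$, and an integer $k$ so large that $k-2\geq k/p$.
For $0\leq\tau<T-1$, the function $\theta(t)=\eta(t-\tau)^k$ satisfies
\begin{equation}\label{bump}
\theta+|\theta'|+|\theta''|\leq C\eta(t-\tau)^{k-2}\leq C\theta^{1/p}.
\end{equation}
Testing \eqref{Z} against $\theta$, we find
\begin{equation}\label{key}
\la\int Z\theta\,dt\leq-\int(Z\theta'+F\theta)\,dt
=\iint\chi\,\bigl[(\theta''-\mu\theta')\,w-\theta N\bigr]\,dx\,dt,
\end{equation}
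where $t$ ranges over $(\tau,\tau+1)$. Put $y=\theta^{1/p}|u|$. By \eqref{wN} and \eqref{bump}, the expression in
brackets is at most
\begin{equation*}
C(1+y)-C_0y^p,
\end{equation*}
and this has a finite maximum $M$ over $y\geq0$ because $p>1$. Inserting \eqref{grow} on the left of \eqref{key}, we
conclude that
\begin{equation*}
\la\,\delta e^{\la\tau}\int_0^1\eta^k\,dt\leq M\|\chi\|_{L^1}.
\end{equation*}
In other words, $\delta e^{\la\tau}\leq K$ whenever $0\leq\tau<T-1$, and \eqref{life} follows.
\end{proof}

For the parabolic equation, the unstable mode is $G$ itself.

\begin{theorem}[Parabolic equation]\label{heat}
Suppose that (A1)-(A4) hold and $0<T\leq\infty$. Let $u$ solve \eqref{peq} on $[0,T)$, with $w$ continuous and bounded
on $\R^n\times[0,T']$ for each $T'<T$. Suppose that the initial value $\psi_0$ of $w$ satisfies
\begin{equation*}
\delta:=\int_{\R^n}\chi\,\psi_0\,dx>0.
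\end{equation*}
\begin{itemize}
\item[(a)] For $0\leq t<T$, one has $\delta e^{\sigma^2t}\leq\|\chi\|_{L^1}\,\|u(t)-\phi\|_{L^\infty}$.
\item[(b)] If (A5) holds too, then $T$ is finite and obeys \eqref{life} with $\la=\sigma^2$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $Z=G$, which is continuous by dominated convergence, and $\la=\sigma^2$. Then \eqref{kap} is exactly \eqref{Z}, so
\eqref{grow} holds and gives (a). The proof of (b) is the one above, with $-\theta'$ in place of $\theta''-\mu\theta'$
in \eqref{key}.
\end{proof}

It remains to justify the integration by parts behind \eqref{kap}. We use two standard facts about interior regularity
for operators with smooth coefficients.
\begin{itemize}
\item[(R1)] If $\chi$ and $L^*\chi$ are in $L^2_{\rm loc}$, then $\chi\in H^2_{\rm loc}$; see \cite[Chapter 6]{Fo}.
\item[(R2)] If $w$ and $(\d_t+L)w$ are in $L^2_{\rm loc}$, then so are $\d_tw$, $\nabla w$ and $\nabla^2w$. Indeed, on
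any bounded cylinder, $w$ differs from a function with this regularity \cite[\S7.1]{Ev} by a solution of the homogeneous
equation, and the latter is smooth \cite{Ho}.
\end{itemize}

\begin{lemma}\label{test}
Assume (A1)-(A4) and let $u$ be as in either theorem. Then \eqref{kap} holds in the sense of distributions. That is, if
$D^*$ denotes the formal adjoint of $D$, then
\begin{equation}\label{weak}
\int G\,(D^*\theta-\sigma^2\theta)\,dt\geq\int F\theta\,dt
\end{equation}
for every non-negative $\theta\in\mathcal{C}_c^\infty(0,T)$.
\end{lemma}

\begin{proof}
We keep $t$ in a compact subinterval of $(0,T)$ whose interior contains the support of $\theta$. Constants may now depend
on $w$ and $\theta$, but not on the small parameter $\e>0$. Let $\rho(x)=\rho_1(\e x)$, where
$\rho_1\in\mathcal{C}_c^\infty(\R^n)$, $0\leq\rho_1\leq1$ and $\rho_1(0)=1$. Write $P=D+L-V$. Since the coefficients of
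$L$ are bounded, the product rule gives
\begin{equation}\label{prod}
P(\rho^2h)=\rho^2Ph-4\rho\,A\nabla\rho\cdot\nabla h+O(\e)\,h, \qquad \nabla\rho=O(\e).
\end{equation}

\Case{1} For the hyperbolic equation, we take $h=w$. By \eqref{weq} and \eqref{prod},
\begin{equation*}
P(\rho^2h)\geq\rho^2N-C\e\,(|w|+|\nabla w|).
\end{equation*}

\Case{2} For the parabolic equation, no bound on $\nabla w$ is assumed, so we absorb it as in Caccioppoli's inequality.
Take $h=w-\e w^2$, with $\e$ so small that $2\e|w|\leq1$. As $N+Vw$ is continuous, (R2) applies, and we may compute
\begin{equation*}
Ph=(1-2\e w)N+2\e\,A\nabla w\cdot\nabla w+\e(q-V)w^2.
\end{equation*}
Moreover, $\nabla h=(1-2\e w)\nabla w$, so
\begin{equation*}
|4\rho\,A\nabla\rho\cdot\nabla h|\leq2\e\rho^2A\nabla w\cdot\nabla w+8\e^{-1}A\nabla\rho\cdot\nabla\rho.
\end{equation*}
The last term is $O(\e)$, and \eqref{prod} yields
\begin{equation*}
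P(\rho^2h)\geq\rho^2(1-2\e w)N-C\e.
\end{equation*}

\smallskip
In both cases, then, $w_\e=\rho^2h$ satisfies $Pw_\e\geq N_\e-r_\e$, where $N_\e\geq0$, $r_\e\in L^2$, and all three
functions may be taken to vanish off the support of $\rho$. As $\e\to0$, we have $w_\e\to w$ and $N_\e\to N$ pointwise,
with $|w_\e|\leq2|w|$. Also, $\iint\chi\theta r_\e\,dx\,dt=O(\e)$, because $\chi\in L^2$ in Case 1 and $\chi\in L^1$ in
Case 2.

Let $\chi_j\geq0$ be standard mollifications of $\chi$. They converge to $\chi$ almost everywhere and, by (R1), in
$H^2_{\rm loc}$. Since the supports are bounded in $x$, we may test against $\chi_j\theta$ to get
\begin{equation*}
\iint w_\e\,\bigl[\chi_jD^*\theta+\theta\,(L^*-V)\chi_j\bigr]\,dx\,dt\geq\iint\chi_j\theta\,(N_\e-r_\e)\,dx\,dt.
\end{equation*}
Here $(L^*-V)\chi_j\to-\sigma^2\chi$ in $L^2_{\rm loc}$ by (A2). We let $j\to\infty$ and then $\e\to0$, applying Fatou's
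lemma each time to the term that contains $N_\e$. The result is \eqref{weak}.
\end{proof}

\begin{rem}
In the hyperbolic case, the proof in \cite{KS} gives slightly more than is stated there, namely the exponential growth
of $G$ and hence of $\|u(t)-\phi\|_{L^2}$. This too follows from \eqref{grow}: one integrates
$(e^{\mu t}G)'=e^{\mu t}Z\geq\delta e^{(\la+\mu)t}$.
\end{rem}

\end{document}
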